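# A short proof that absent subsequences can be enumerated with constant delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manea, Ringleb, Siemer and Winkler proved that the minimal and the shortest absent subsequences of a string can be enumerated incrementally with constant delay after linear preprocessing. We give a short, self-contained proof in which one small recursive procedure handles both sets. It uses only arrays and linked lists, and it lists both sets in a Gray code order. In a separate final section we compute a longest minimal absent subsequence in linear time, which answers a question of the same authors.

## 1. Introduction

Let $w$ be a string of length $n$ over $\Sigma=\{1,\dots,\sigma\}$, where $\sigma\le n$. A string over $\Sigma$ is *absent* if it is not a subsequence of $w$. An absent string is a *minimal absent subsequence* (MAS) if none of its proper subsequences is absent. It is a *shortest absent subsequence* (SAS) if no shorter string is absent. Every SAS is an MAS. We work on the word RAM with logarithmic word size.

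An enumeration has *output-linear delay* if each string $v$ is printed within $O(|v|)$ time after the previous one. An *incremental* enumeration, in the sense of [8], represents solutions as paths in a directed acyclic graph with designated default edges. It prints edit scripts of the form "return to this node of the previous path and continue as follows", where a stretch of default edges counts as one item. It must also be able to print the current solution $v$ on demand in $O(|v|)$ time.

### Previous results

Kosche, Koß, Manea and Siemer [6] introduced and characterised MASs and SASs. Troníček [9] enumerated them with output-linear delay after $O(n\sigma)$ preprocessing. The best known result is the main theorem of Manea, Ringleb, Siemer and Winkler.

**Theorem 1** ([8]). *After $O(n)$ preprocessing, each of the sets $\mathrm{MAS}(w)$ and $\mathrm{SAS}(w)$ can be enumerated without repetition, incrementally with worst-case $O(1)$ delay, and explicitly with output-linear delay.*

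The proof in [8] is the only one I know. It develops two different constant-delay algorithms. For SASs, it builds a "skeleton DAG" from the arch factorisation and several tables of [6], and traverses it with two synchronised stacks of path records. For MASs, it combines another such pair of stacks with constant-time range maximum queries and queues of intervals.

### What is new

Sections 2–5 prove Theorem 1 without importing any result. One procedure handles both sets. The proof needs no skeleton DAGs, arch factorisation, range maximum queries, interval queues or synchronised stacks. It rests on two observations.

- In both problems, the possible next letters form a *prefix* of a list sorted by previous occurrence. For SASs this list is a bucket, and for MASs it is the move-to-front list.
- If every recursive call represents a solution, then ordinary recursion has constant delay, provided that we output at every second entry or exit. Backtracking needs no acceleration.

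The algorithm uses $O(n)$ space. It also gives edit scripts that act directly on the strings.

**Addendum to Theorem 1.** *Consecutive SASs differ in at most three letters. Consecutive MASs differ by at most three operations "replace the suffix $x^r$ by $y^s$", with $x,y\in\Sigma$. These changes are produced with $O(1)$ delay.*

A longest MAS was known to be computable in $O(n\log\sigma)$ time [8], improving an $O(n\sigma)$ bound of [9]. Whether $O(n)$ is possible was left open in [8]. Section 6, which is not needed for Theorem 1, settles this.

**Theorem 2.** *A longest MAS can be computed in $O(n)$ time.*

### Credit for the ingredients

Lemma 4 is the characterisation from [6]. Default edges are used in [1, 8], and describing a path by its non-default edges goes back at least to Eppstein [3]. For constant-delay enumeration of paths in explicitly given graphs, see [1, 7]. The parity argument in Lemma 3 is a form of Uno's alternating output method [10]; compare prepostorder in [5]. Lemma 5 is an elementary case of node copying [2]. Lemma 6 is the recurrence used in [8]. All these lemmas are proved in full below.

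## 2. Walks

Put a copy of the alphabet on each side of $w$:
$$W=1\,2\cdots\sigma\;\,w\;\,1\,2\cdots\sigma .$$
Index $W$ from $1-\sigma$ to $n+\sigma$, so that $w$ occupies positions $1,\dots,n$. For $k\ge1$, let $p(k)$ be the previous position carrying the letter $W[k]$. For $x\le n$, let $q(x)$ be the next position carrying $W[x]$. The maps $p$ and $q$ are mutually inverse, and one scan computes both.

For $0\le i\le n$, the first occurrences of the $\sigma$ letters after position $i$ form the set
$$F_i=\{k : p(k)\le i<k\}.$$
For $1\le i\le n$ we have
$$F_i=(F_{i-1}\setminus\{i\})\cup\{q(i)\}. \tag{1}$$

A *walk* is a sequence $0=i_0<i_1<\dots<i_m$ with $i_r\le n$ and $i_{r+1}\in F_{i_r}$ for $0\le r<m$. We put $i_{-1}=-\sigma$. The walk *spells* $W[i_1]\cdots W[i_m]$, and it is *complete* if $i_m>n$.

A walk is the greedy leftmost embedding of the string it spells, so different walks spell different strings. Greedy embedding into $w$ succeeds whenever any embedding does. Hence a string is absent if and only if one of its prefixes is spelled by a complete walk. In particular, every MAS and every SAS is spelled by exactly one complete walk.

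## 3. The enumeration procedure

Call a list *readable* if we can start reading it, and advance to its next element or its end, in worst-case $O(1)$ time using a cursor of $O(1)$ words.

Suppose that for all $0\le i\le n$ and $-\sigma\le j<i$ we have a nonempty readable list $A(j,i)$ of distinct elements of $F_i$. Suppose also that its first element $g(i)$ does not depend on $j$. A *route* is a complete walk such that
$$i_{r+1}\in A(i_{r-1},i_r)\qquad(0\le r<m).$$
A step $(i,k)$ is a *default step* if $k=g(i)$, and a *turn* otherwise. Default steps are always allowed, and a route is determined by its turns. We store a route as the stack of its turns, on top of a dummy turn $(-\sigma,0)$.

**Lemma 3.** *Given such lists, the routes can be enumerated incrementally with $O(1)$ delay, and explicitly with output-linear delay, using $O(n)$ additional preprocessing time and space. Consecutive routes differ by at most three pushes and pops of turns.*

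*Proof.* Follow default steps from $i$, and let $\mathrm{skip}(i)$ be the first step $(j',i')$ with $i'>n$ or $|A(j',i')|\ge2$. Thus $\mathrm{skip}(i)$ is $(i,g(i))$ if that step qualifies, and is $\mathrm{skip}(g(i))$ otherwise. Fill in this table for $i=n,\dots,0$ in $O(n)$ time. Then call $\mathrm{Visit}(-\sigma,0)$.

```
Visit(j, i):
    push (j, i);  TICK
    while i ≤ n:
        for each k in A(j, i) except the first:  Visit(i, k)
        (j, i) := skip(i)
    TICK;  pop
```

Number the ticks $0,1,2,\dots$, storing only the parity. At each even tick, output the stack operations made since the previous output.

*Each route is output once.* At both ticks of a call the stack holds the same route $R$, whose last turn is the argument of the call. The loop runs over that turn and the default steps after it, skipping only places where no turn can follow. So it makes exactly one recursive call for each route obtained by appending one turn to the turns of $R$. By induction on the number of turns, calls correspond bijectively to routes.

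Between the two ticks of a call there are an even number of ticks, two for each descendant call. Hence exactly one of its two ticks is even.

*The delay is constant.* By the definition of skip, every iteration of the while loop, except possibly the first, makes a recursive call. Therefore $O(1)$ time passes between consecutive ticks, and hence between consecutive outputs.

*The scripts are short.* Each stack operation belongs to one tick. Between ticks $2t$ and $2t+2$, only the operations belonging to ticks $2t$, $2t+1$ and $2t+2$ can occur. So there are at most three. In the format of [8], we return to the end of the last turn that stayed on the stack, and continue with at most three new turns joined by default paths.

To print the current route, start at $0$ and follow $g$, except at the turns, which are read from the stack bottom-up. This takes time linear in the length of the route. Doing so at every output gives output-linear delay. Finally, the recursion has depth at most $n+2$ and uses $O(1)$ words per call. ∎

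It remains to supply the lists for the two problems.

## 4. Shortest absent subsequences

For $0\le i\le n$, let $d(i)$ be the length of a shortest string over $\Sigma$ that is not a subsequence of $w[i+1..n]$. Put $d(i)=0$ for $i>n$. The function $d$ is nonincreasing, and matching the first letter greedily gives
$$d(i)=1+\min_{k\in F_i}d(k)=1+d(\max F_i)\qquad(0\le i\le n). \tag{2}$$
By (1), $\max F_i=\max(\max F_{i-1},\,q(i))$. So one forward scan and one backward scan compute $d$.

Along a complete walk, $d$ falls from $d(0)$ to $0$. By (2), it falls by at most one per step. The walk therefore spells an SAS if and only if $d$ falls by exactly one at every step.

Let $B_t$ list the positions $k\ge1$ with $d(k)=t$, in increasing order of $p(k)$. To build all these buckets in $O(n)$ time, append $q(x)$ to $B_{d(q(x))}$ for $x=1-\sigma,\dots,n$.

By monotonicity, every element of $B_{d(i)-1}$ exceeds $i$. So the steps from $i$ that lower $d$ by one lead exactly to the elements of
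$$A(j,i)=\big(k\in B_{d(i)-1} : p(k)\le i\big).$$
This is a prefix of a bucket, so it is readable. It is nonempty by (2), and it does not depend on $j$. The routes spell exactly the SASs, and Lemma 3 proves Theorem 1 for $\mathrm{SAS}(w)$.

For the addendum, note that $g(i)$ is the head of $B_{d(i)-1}$, so it depends only on $d(i)$. Pushing a turn $(i,k)$ therefore replaces $g(i)$ by $k$ and changes no other position of the route. In the string, only letter number $d(0)-d(k)$ changes, from $W[g(i)]$ to $W[k]$. Popping reverses this.

## 5. Minimal absent subsequences

Call a walk *tight* if $p(i_{r+1})>i_{r-1}$ for all $0\le r<m$. For $r=0$ this always holds.

**Lemma 4.** *A complete walk spells an MAS if and only if it is tight.*

*Proof.* Let $v$ be the absent string it spells. Suppose $p(i_{r+1})\le i_{r-1}$ for some $r\ge1$. Then $i_{r+1}\in F_{i_{r-1}}$, so omitting $i_r$ leaves a complete walk. Hence $v$ is not minimal.

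If the walk is tight, then $i_{s-2}<p(i_s)\le i_{s-1}$ for $1\le s\le m$. So for each $1\le r\le m$, the positions
$$i_1,\dots,i_{r-1},\;p(i_{r+1}),\dots,p(i_m)$$
increase strictly and lie in $[1,n]$. They spell $v$ with its $r$-th letter deleted. Hence $v$ is minimal. ∎

Order $F_i$ by decreasing $p(k)$. Its first element is $q(i)$. By Lemma 4, the routes spell exactly the MASs if we take
$$A(j,i)=\big(k\in F_i : p(k)>j\big).$$
This is a nonempty prefix of $F_i$, with first element $g(i)=q(i)$. It remains to make the lists $F_i$ readable.

**Lemma 5.** *In $O(n)$ time and space, all the lists $F_0,\dots,F_n$ can be made readable.*

*Proof.* Start with the linked list $F_0=(q(0),q(-1),\dots,q(1-\sigma))$. At time $i=1,\dots,n$, obtain $F_i$ by putting a new cell containing $q(i)$ in front and deleting the cell containing $i$, as in (1). For the current list only, keep back pointers and an array locating the cell of each element.

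To preserve the old lists, we let the forward link of each cell *change at most once*. The cell remembers both links and the time of the change.

A deletion requires changing the link of the preceding cell. If that cell has already changed, replace it by a fresh, unchanged copy with the required link. This in turn requires changing the link of its predecessor, and we continue in the same way. The process ends by changing the first unchanged cell it meets, which at the latest is the new front cell.

Exactly one cell changes at each time. Each copy removes a changed cell from the current list for good. So there are at most $n$ copies in total, and the construction takes $O(n)$ time and space.

To read $F_i$, start at the front cell created at time $i$. In each cell, follow the new link if the cell changed at a time at most $i$, and the original link otherwise. ∎

Lemma 3 now applies to $\mathrm{MAS}(w)$. **This completes the proof of Theorem 1.**

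For the addendum, let $c(i)$ count the occurrences of $W[i]$ in $W$ to the right of position $i$. One scan computes $c$. The default steps from $i$ spell $W[i]^{c(i)}$. So pushing a turn $(i,k)$ replaces the suffix $W[i]^{c(i)}$ by $W[k]^{c(k)+1}$, and popping reverses this.

**Example.** Let $w=1^2\,2\,1^5$. The root call represents $22$ and has children $1^8$ and $21^6$. The call for $1^8$ has one child, $1^32$. The eight ticks see
$$\mathbf{22},\quad 1^8,\quad \mathbf{1^32},\quad 1^32,\quad \mathbf{1^8},\quad 21^6,\quad \mathbf{21^6},\quad 22 .$$
The even ticks, shown in bold, give the four MASs.

## 6. A further result: a longest MAS in linear time

This section uses one external result, due to Gabow and Tarjan [4]. Start with the partition of $\{1,\dots,N\}$ into singletons. On the word RAM, any online sequence of $M$ operations "find the interval containing $x$" and "merge two adjacent intervals" can be executed in $O(N+M)$ total time.

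### The recurrence

Every position $k\ge1$ ends some tight walk: visit all occurrences of $W[k]$ in $[1,k]$. Let $D(k)$ be the largest number of steps in a tight walk ending at $k$. Among the walks attaining it, let $b(k)$ be the smallest penultimate position. Call a tight walk attaining both values *optimal*. Put $D(0)=0$ and $b(0)=-\sigma$.

Say that a position $i\in[0,n]$ *covers* $x$ if $b(i)<x\le i$.

**Lemma 6.** *Let $k\ge 1$. Among the positions $i<k$ that cover $p(k)$, the leftmost one with maximum $D(i)$ is $b(k)$. Moreover, $D(k)=D(b(k))+1$.*

*Proof.* If $i<k$ covers $p(k)$, an optimal walk to $i$ extends to a tight walk to $k$ with $D(i)+1$ steps. Also $D(k)\le D(b(k))+1$. So it suffices to show that $i=b(k)$ covers $p(k)$.

Suppose it does not. Since $p(k)\le i$, this means $b(i)\ge p(k)$, and in particular $i\ne0$. Let an optimal walk to $k$ end with $j,i,k$. Its prefix ending at $i$ has $D(k)-1$ steps and penultimate position $j<p(k)\le b(i)$. The definition of $b(i)$ then forces $D(i)\ge D(k)$.

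Let an optimal walk to $i$ end with $h,b(i),i$. Then
$$h<p(i)\le j<p(k)\le b(i)<k,$$
so we may replace its last position by $k$. This gives a tight walk to $k$ with at least $D(k)$ steps and penultimate position $b(i)<b(k)$, a contradiction. ∎

By Lemma 6, the sequence $0,\dots,b(b(k)),b(k),k$ is a tight walk with $D(k)$ steps. By Lemma 4, it spells a longest MAS when $k$ maximises $D(k)$ among the positions $k>n$. So it suffices to compute $D$ and $b$.

### Evaluating it in linear time

Insert the positions $0,1,\dots,n$ in order. For each position $x$ of $W$ up to the last inserted one, its *owner* is the leftmost position with maximum $D$ among the inserted positions covering $x$. An owner exists because $0$ covers every $x\le0$ and every inserted position covers itself. Define the *height* $H(x)=D(\mathrm{owner}(x))$.

By Lemma 6, $b(k)$ is the owner of $p(k)$ just before $k$ is inserted. For $k>n$, it is the final owner of $p(k)$. So we only have to maintain the owners.

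The key fact is that heights rise by at most one from left to right:
$$H(x+1)\le H(x)+1. \tag{3}$$
Indeed, the owner $i$ of $x+1$ also covers $x$, unless $x=b(i)$. In that case $x$ covers itself and $D(x)=D(i)-1$.

Call $x$ a *$t$-ascent* if $H(x)=t$ and $H(x+1)=t+1$. We maintain two structures:

- a partition of the positions into intervals, called *blocks*, each with a common owner, and each storing its endpoints and that owner;
- for each $t$, a stack $S_t$, increasing from bottom to top, that contains all $t$-ascents and possibly other positions.

Initially there is one block $[1-\sigma,0]$ with owner $0$, and all stacks are empty.

Consider inserting $k\ge1$, and put $j=b(k)$ and $t=D(j)$. Call $x$ *low* if $j<x<k$ and $H(x)\le t$. Since $D(k)=t+1$, the position $k$ becomes the owner of itself and of the low positions, and no other owner changes. Every maximal interval of low positions has two properties.

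1. *It is a union of blocks.* Height is constant on a block, so otherwise a block of height at most $t$ would contain both $j$ and $j+1$. But $H(j)\le t$ makes $j$ its own owner, and $j$ does not cover $j+1$.
2. *Its right end is $k-1$ or a $t$-ascent.* This follows from (3).

The update is as follows. Pop from $S_t$ all entries that are at least $j$. Examine $k-1$ and then the popped entries, in decreasing order. Whenever the examined position is still low, move left block by block through its low interval, and merge these blocks into one block with owner $k$. Finally, add the block $\{k\}$ with owner $k$, and push $j$ on $S_t$.

By properties 1 and 2, every low interval is processed in full, starting from its right end. So the owners are correct.

We check that the stacks still contain all ascents. Ascents $x<j$ are unaffected and were not popped. After the update we have $H(j)\ge t$ and $H(x)\ge t+1$ for $x>j$, and every new or changed height equals $t+1$. So an ascent $x\ge j$ is either the $t$-ascent $j$, which was pushed, or an $s$-ascent with $s\ge t+1$. In the latter case $H(x+1)=s+1$ is unchanged. By (3), the old height of $x$ was at least $s$, so it too is unchanged. Thus $x$ was already on $S_s$, and it remains there.

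Over the whole computation there are $n$ pushes, hence at most $n$ pops. There are $n$ new blocks, hence at most $n$ merges. Each insertion, pop and merge needs $O(1)$ block lookups and $O(1)$ other work. By [4], the total time is $O(n)$. This proves Theorem 2. ∎
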